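\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\sme}{\stackrel{\textup{SME}}{\thicksim}}
\newcommand{\dee}{\stackrel{\Delta}{\thicksim}}

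\begin{document}

\title[Morita equivalence through full corners]{Morita equivalence of C*-correspondences through full corners}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Eleftherakis, Kakariadis and Katsoulis: strong Morita equivalence of (possibly non-injective) C*-correspondences is inherited by their Toeplitz-Pimsner, relative Cuntz-Pimsner and tensor algebras.
The key is that a representation of a full corner of a C*-correspondence extends to the whole C*-correspondence, with the same covariance.
The universal properties then do the rest, for all of these algebras at once.
No Fock module, gauge action, uniqueness theorem or functoriality result is needed.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's strong Morita equivalence \cite{Rie74} admits a concrete description due to Brown, Green and Rieffel \cite{BGR77}: equivalent C*-algebras are complementary full corners of a third one.
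For nonselfadjoint algebras the notion splits in two, namely the relation $\sme$ of Blecher, Muhly and Paulsen \cite{BMP00} and the finer relation $\dee$ of Eleftherakis \cite{Ele14}.
Muhly and Solel \cite{MuhSol00} brought Morita theory to C*-correspondences, and showed that in the injective case an equivalence passes to the associated operator algebras.
Eleftherakis, Kakariadis and Katsoulis \cite[Theorem 4.4]{EKK17} proved this without injectivity, for every relative Cuntz-Pimsner algebra over a subideal of Katsura's ideal, and with both $\sme$ and $\dee$ for the tensor algebras.

It is easy to induce a representation from one C*-correspondence to an equivalent one.
The work lies in recognizing the universal algebra on the other side, and this has been done in three ways.
Muhly and Solel \cite{MuhSol00} form a linking C*-correspondence and analyze its Fock module as a matrix; see also Viselter \cite{Vis12}.
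In \cite{EKK17} a gauge action is transported to the induced representation, so that the Gauge-Invariant-Uniqueness-Theorem applies.
The third way is to make the Cuntz-Pimsner construction functorial, as do Meyer and Sehnem \cite{MeySeh19}, Sehnem \cite{Seh20} and Ery\"uzl\"u \cite{Ery22}.
There one checks that induction respects composition, and that an equivalence has an inverse arrow compatible with the intertwining unitaries.

Our purpose is to show that this step can be dispensed with.
Instead of inducing from one C*-correspondence across to the other, we induce from each of them up to the linking C*-correspondence.
The induced representation then \emph{extends} the given one (Lemma \ref{L: extension}).
Hence the universal representation restricts to a universal representation on each corner (Proposition \ref{P: corner}), and there is nothing to invert or to identify.
All other computations come from one rule: a full projection may be inserted between any two factors of a product.
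In this way we obtain the entire result of \cite{EKK17}, for any ideal that acts by compact operators (Theorem \ref{T: sme}).
Beyond the definitions, the proof uses only elementary Hilbert module theory.

The ingredients are not new.
The linking C*-correspondence is due to Muhly and Solel \cite{MuhSol00}.
The formula in Lemma \ref{L: extension} is the Rieffel induction of \cite[Proposition 4.1]{EKK17}, variants of which appear in \cite{MuhSol11, MeySeh19, Ery22}.
Comparing universal norms by inducing to a linking object is familiar from other settings, e.g. from groupoids \cite{SimWil12}.
What we contribute is the combination, which makes the three methods above unnecessary for this theorem.

\section{Preliminaries}

Our references are \cite{Lan95} for Hilbert modules, \cite{Kat04, MuhSol98} for C*-correspondences and \cite{BleLeM04} for operator algebras.
Ideals are closed and two-sided, and $[S]$ denotes the closed linear span of a set $S$.

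\subsection{C*-correspondences}

Let $X$ be a C*-correspondence over a C*-algebra $L$, with left action $\phi_X \colon L \to \L(X)$.
We write $a\xi$ for $\phi_X(a)\xi$ and $\xi\eta^*$ for the operator $\zeta \mapsto \xi\sca{\eta,\zeta}$, so that $\K(X) = [XX^*]$.
Set
\[
C_X := \phi_X^{-1}(\K(X)).
\]
\emph{Katsura's ideal} $J_X = C_X \cap (\ker\phi_X)^\perp$ is the largest ideal inside $C_X$ that meets $\ker\phi_X$ trivially.

A \emph{representation} $(\rho,r)$ of $X$ consists of a $*$-homomorphism $\rho$ of $L$ and a linear map $r$ of $X$, with values in the same C*-algebra, such that
\[
\rho(a) r(\xi) = r(a\xi) \qand r(\xi)^* r(\eta) = \rho(\sca{\xi,\eta}).
\]
Then $r(\xi)\rho(a) = r(\xi a)$, and there is a $*$-homomorphism $\psi_r$ of $\K(X)$ with $\psi_r(\xi\eta^*) = r(\xi) r(\eta)^*$.
As $\rho(a)\psi_r(k) = \psi_r(\phi_X(a)k)$ for $k \in \K(X)$, the closed selfadjoint space
\[
I(\rho,r) := \{a \in C_X \mid \rho(a) = \psi_r(\phi_X(a))\}
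\]
is an ideal of $L$.
Given an ideal $J \subseteq C_X$, we call $(\rho,r)$ \emph{$J$-covariant} when $J \subseteq I(\rho,r)$.
The C*-algebra generated by the universal $J$-covariant representation is the \emph{relative Cuntz-Pimsner algebra} $\O(J,X)$.
The \emph{Toeplitz-Pimsner algebra} is $\T_X = \O(\{0\},X)$ and the \emph{Cuntz-Pimsner algebra} is $\O_X = \O(J_X,X)$.
The images of $L$ and $X$ generate a closed subalgebra $\T_X^+$ of $\T_X$, the \emph{tensor algebra}.

We call $X$ \emph{non-degenerate} if $[LX] = X$.
In this case an approximate unit of $L$ gives one for $\O(J,X)$ and for $\T_X^+$.
Thus the multiplier algebra $\M(L)$ acts on both sides of $X$, $\O(J,X)$ and $\T_X^+$, compatibly with the universal representation.
We write these actions by juxtaposition.

\subsection{Strong Morita equivalence}

Let $M$ be an $A$-$B$-imprimitivity bimodule.
We view it inside its \emph{linking algebra} \cite{BGR77}, which comes with two projections in its multiplier algebra:
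\begin{equation}\label{eq: linking}
L = \begin{pmatrix} A & M \\ M^* & B \end{pmatrix},
\qquad
p = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix},
\qquad
q = \begin{pmatrix} 0 & 0 \\ 0 & 1 \end{pmatrix}.
\end{equation}
Since $[MM^*] = A$ and $[M^*M] = B$, both projections are \emph{full}, i.e. $[LpL] = [LqL] = L$.

Following \cite{MuhSol00, EKK17}, C*-correspondences ${}_A E_A$ and ${}_B F_B$ are \emph{strongly Morita equivalent by $M$} if there are unitary equivalences
\[
E \otimes_A M \simeq M \otimes_B F \qand M^* \otimes_A E \simeq F \otimes_B M^*.
\]
Tensoring on the right gives $E \simeq M \otimes_B F \otimes_B M^*$ and $F \simeq M^* \otimes_A E \otimes_A M$.
In particular $E$ and $F$ are non-degenerate.

Now let $\A$ and $\B$ be operator algebras with contractive approximate units.
We write $\A \dee \B$ if they can be represented completely isometrically and non-degenerately on Hilbert spaces $H_1$ and $H_2$ so that
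\[
\A = [N \B N^*] \qand \B = [N^* \A N]
\]
for a \emph{TRO} $N \subseteq \B(H_2,H_1)$, i.e. a closed subspace with $NN^*N \subseteq N$ \cite{Ele14}.
We write $\A \sme \B$ if there are operator bimodules ${}_\A U_\B$ and ${}_\B V_\A$ with balanced pairings $U \times V \to \A$ and $V \times U \to \B$ that satisfy $(uv)u' = u(vu')$ and $(vu)v' = v(uv')$, and that induce complete quotient maps
\[
U \otimes^h V \to \A \qand V \otimes^h U \to \B
\]
on the Haagerup tensor products \cite[Definitions 3.1 and 3.6]{BMP00}.
For C*-algebras $\sme$ is Rieffel's equivalence, i.e. the existence of an imprimitivity bimodule.

\section{Full corners}

In this section $X$ is any non-degenerate C*-correspondence over a C*-algebra $L$, and $q \in \M(L)$ is a full projection.
The operations of $X$ make $F := qXq$ a C*-correspondence over $B := qLq$.

Whenever $Y$ and $Z$ are sets of algebra or module elements with $[YL] = [Y]$ and $[LZ] = [Z]$, fullness gives
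\begin{equation}\label{eq: insert}
[YZ] = [YLqLZ] = [YqZ].
\end{equation}
For example $[BF] = [qLqXq] = F$, so that $F$ is non-degenerate.
Inserting $q$ in $[LXL]$, $[qXL]$ and $[qXX^*q]$ we also get
\begin{equation}\label{eq: corner}
X = [LFL], \qquad qX = [FL] \qand q\K(X)q = [FF^*].
\end{equation}

First we match the ideals.

\begin{lemma}\label{L: ideals}
The map $J \mapsto qJq = J \cap B$ is an order isomorphism from the ideals of $L$ onto those of $B$, with inverse $I \mapsto [LIL]$.
It takes $C_X$ to $C_F$ and $J_X$ to $J_F$.
For every representation $(\rho,r)$ of $X$ it takes $I(\rho,r)$ to $I(\rho|_B, r|_F)$.
\end{lemma}

\begin{proof}
We have $[LqJqL] = J$ by (\ref{eq: insert}), and $q[LIL]q = [BIB] = I$.
This proves the first assertion.

Operators in $q\L(X)q$ are right module maps and so they leave $F$ invariant.
Restriction is thus a $*$-homomorphism $q\L(X)q \to \L(F)$.
By (\ref{eq: corner}) it is injective and it maps $q\K(X)q$ onto $\K(F)$.
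For $b \in B$ it maps $\phi_X(b)$ to $\phi_F(b)$.
Hence $\ker\phi_X \cap B = \ker\phi_F$ and $C_X \cap B = C_F$.
These two ideals determine Katsura's ideal through the order, so $J_X \cap B = J_F$.
Finally $\psi_r(k) = \psi_{r|_F}(k|_F)$ holds for $k = fg^*$ with $f, g \in F$, and hence for all $k \in q\K(X)q$.
Taking $k = \phi_X(b)$ with $b \in C_F$ gives the last assertion.
\end{proof}

Next we extend the representations.

\begin{lemma}\label{L: extension}
Let $(\si,s)$ be a representation of $F$ on a Hilbert space $H$ with $\si$ non-degenerate.
Then $X$ has a representation $(\rho,r)$ on a Hilbert space $K \supseteq H$ such that $\rho|_B = \si \oplus 0$ and $r|_F = s \oplus 0$.
\end{lemma}

\begin{proof}
Let $\rho$ be left multiplication by $L$ on $K := Lq \otimes_B H$.
The summand $qLq \otimes_B H$ is identified with $H$ by $b \otimes h \mapsto \si(b)h$, and then $\rho|_B = \si \oplus 0$.
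Write $s$ also for $s \oplus 0$.
We want to define
\[
r(xfy) := \rho(x) s(f) \rho(y) \quad \text{for } x \in Lq, \ f \in F, \ y \in qL.
\]
If $x', f', y'$ is a second such triple then $x^*x' \in B$, and so
\[
\big(\rho(x) s(f) \rho(y)\big)^* \rho(x') s(f') \rho(y')
= \rho\big(y^* \sca{f, x^*x'f'} y'\big)
= \rho\big(\sca{xfy, x'f'y'}\big).
\]
Hence $\|\sum_i \rho(x_i) s(f_i) \rho(y_i)\| \leq \|\sum_i x_i f_i y_i\|$ for finite sums.
Thus $r$ is well defined and extends linearly and continuously to $[LFL] = X$, with $r(\xi)^*r(\eta) = \rho(\sca{\xi,\eta})$.
The definition shows that $\rho(a)r(\xi) = r(a\xi)$, and that $r = s$ on $[BFB] = F$.
\end{proof}

\begin{proposition}\label{P: corner}
For every ideal $J \subseteq C_X$, the inclusions $B \subseteq L$ and $F \subseteq X$ induce a $*$-isomorphism
\[
\Phi \colon \O(qJq, F) \longrightarrow q\,\O(J,X)\,q.
\]
When $J = \{0\}$ it maps $\T_F^+$ onto $q\,\T_X^+ q$.
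\end{proposition}

\begin{proof}
By Lemma \ref{L: ideals} we have $qJq \subseteq C_F$, and a representation of $X$ is $J$-covariant if and only if its restriction to $F$ is $qJq$-covariant.
Restricting the universal one gives the $*$-homomorphism $\Phi$.

Let $\O(qJq,F)$ act faithfully and non-degenerately on some $H$, and apply Lemma \ref{L: extension} to the resulting representation of $F$.
The extension is $J$-covariant because its restriction is $qJq$-covariant.
So it defines a representation $\Psi$ of $\O(J,X)$.
Then $\Psi\Phi(z) = z \oplus 0$ for the generators, and thus for all $z$.
Hence $\Phi$ is injective.

Let $(\rho,r)$ be the universal $J$-covariant representation of $X$.
Then $\O(J,X)$ is densely spanned by the products $S_1 \cdots S_n$ with each $S_i$ equal to $\rho(L)$, $r(X)$ or $r(X)^*$.
By (\ref{eq: insert}) we have
\[
[q S_1 \cdots S_n q] = [(qS_1q) \cdots (qS_nq)],
\]
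and each $qS_iq$ is $\rho(B)$, $r(F)$ or $r(F)^*$, respectively.
Hence $\Phi$ is onto.
Leaving out the factors $r(X)^*$ gives the assertion on the tensor algebras.
\end{proof}

\section{Strong Morita equivalence for C*-correspondences}

The theorem now follows by applying Proposition \ref{P: corner} to two corners of one C*-correspondence.

\begin{theorem}\label{T: sme}
Suppose that ${}_A E_A$ and ${}_B F_B$ are strongly Morita equivalent by $M$.
Then $[M^* C_E M] = C_F$ and $[M^* J_E M] = J_F$, and the following hold:
\begin{enumerate}
\item $\T_E \sme \T_F$.
\item $\O(J,E) \sme \O([M^*JM], F)$ for all ideals $J \subseteq C_E$, and in particular for all ideals $J \subseteq J_E$.
\item $\O_E \sme \O_F$.
\item $\T_E^+ \dee \T_F^+$.
\item $\T_E^+ \sme \T_F^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$, $p$ and $q$ be as in (\ref{eq: linking}).
Both $Lq$ and $qL$ are C*-correspondences for $\sca{x,y} = x^*y$, the first from $L$ to $B$ and the second from $B$ to $L$.
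Thus
\[
X := Lq \otimes_B F \otimes_B qL
\]
is a non-degenerate C*-correspondence over $L$, and its corners are
\[
pXp = M \otimes_B F \otimes_B M^* \simeq E
\qand
qXq = B \otimes_B F \otimes_B B \simeq F.
\]

For an ideal $J$ of $A$ put $J' := [LJL]$, so that $pJ'p = J$ and $qJ'q = [M^*JM]$.
Lemma \ref{L: ideals} for $p$ gives $(C_E)' = C_X$ and $(J_E)' = J_X$.
Lemma \ref{L: ideals} for $q$ then gives $[M^*C_EM] = C_F$ and $[M^*J_EM] = J_F$.

Let $J \subseteq C_E$ and $\C := \O(J',X)$.
By Proposition \ref{P: corner} we have
\[
p\,\C p \simeq \O(J,E) \qand q\,\C q \simeq \O([M^*JM],F).
\]
By (\ref{eq: insert}) we have $[p\,\C q\,\C p] = p\,\C p$ and $[q\,\C p\,\C q] = q\,\C q$, so $p\,\C q$ is an imprimitivity bimodule between these algebras.
This proves item (ii).
Items (i) and (iii) are the cases $J = \{0\}$ and $J = J_E$.

Now let $\C := \T_X^+$.
By Proposition \ref{P: corner} we may identify $\T_E^+ = p\,\C p$ and $\T_F^+ = q\,\C q$, completely isometrically.
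Let $\T_X$ act faithfully and non-degenerately on some $K$, and let $N$ be the image of the TRO $M = pLq$.
The two corners act non-degenerately on $pK$ and $qK$, and $N \subseteq \B(qK,pK)$.
By (\ref{eq: insert}) we get
\[
[N \T_F^+ N^*] = [pLq \, \C \, qLp] = \T_E^+
\qand
[N^* \T_E^+ N] = [qLp \, \C \, pLq] = \T_F^+,
\]
which is item (iv).

Item (v) follows from item (iv) by \cite{Ele14}; for completeness we include the standard argument.
Take $U = p\,\C q$ and $V = q\,\C p$, with multiplication for both pairings.
These are associative and induce complete contractions on the Haagerup tensor products.
For a finite row $m$ over $N$ and $\eps > 0$, the row $u = (\eps + mm^*)^{-1/2} m$ has entries in $N \subseteq U$, and
\[
\|u\| \leq 1 \qand \|(1 - uu^*)m\|^2 \leq \eps/4.
\]
So the elements $uu^*$ form an approximate unit for $[NN^*]$, which is the image of $A$, and hence for $\T_E^+$.
For $z \in M_n(\T_E^+)$ the tensor
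\[
(1_n \otimes u) \odot \big( (1_n \otimes u^*) z \big) \in M_n(U \otimes^h V)
\]
has norm at most $\|z\|$, and its image $(1_n \otimes uu^*)z$ converges to $z$.
Thus the image of the unit ball of $M_n(U \otimes^h V)$ is dense in the unit ball of $M_n(\T_E^+)$.
By successive approximation, as in the open mapping theorem, $U \otimes^h V \to \T_E^+$ is a complete quotient map.
Interchanging $p$ and $q$ gives the same for $V \otimes^h U \to \T_F^+$.
\end{proof}

\begin{remark}
We never use that a representation is injective, nor even that $A$ embeds in $\O(J,E)$.
This is why the restriction $J \subseteq J_E$ of \cite{EKK17} plays no role.
The functorial approach of \cite{MeySeh19} also allows any $J \subseteq C_E$.
\end{remark}

\section{Application to stable isomorphism}

The corner picture also gives \cite[Corollary 5.1]{EKK17} directly.
Write $\K$ for the compact operators on $\ell^2$.
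We use Brown's lemma \cite[Lemma 2.5]{Bro77}: if $L$ is $\si$-unital and $p \in \M(L)$ is a full projection, then $p \otimes 1$ is the range projection of an isometry in $\M(L \otimes \K)$.

\begin{corollary}
If $A$ and $B$ are $\si$-unital, then each pair of algebras in Theorem \ref{T: sme} is stably isomorphic.
\end{corollary}

\begin{proof}
The linking algebra $L$ is $\si$-unital.
Applying Brown's lemma to $p$ and to $q$ gives $w \in \M(L \otimes \K)$ with $ww^* = p \otimes 1$ and $w^*w = q \otimes 1$.
Let $\C$ be $\O(J',X)$ or $\T_X^+$, as in the proof of Theorem \ref{T: sme}.
Then $\C \otimes \K$ is a non-degenerate bimodule over $L \otimes \K$, and thus a bimodule over its multiplier algebra.
So $z \mapsto wzw^*$ is a completely isometric isomorphism from $q\,\C q \otimes \K$ onto $p\,\C p \otimes \K$.
\end{proof}

\end{document}
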